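# A Haldane insulator at large integer filling and a cascade of density waves in the extended one-dimensional bosonic Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the bosonic Hubbard chain with on-site ($U$) and nearest-neighbor ($V$) repulsion at integer filling $\rho$. Simulations have led to the conclusion that its Haldane insulator (HI) occurs only at $\rho=1$. We find that it occurs at every sufficiently large integer filling. For $U=2V$ and $\rho\to\infty$ the chain splits into two rotor chains. Bosonization, with $1/\rho$ as the small parameter, then reduces the question to the sign of $\langle{:}\cos\beta\phi{:}\rangle$ in two-dimensional $\phi^4$ theory. A Lee–Yang inequality, combined with published data on that theory, shows that this sign changes before density order sets in. The resulting HI occupies a strip of width $\propto V\rho^{-4}$ just below $U=2V$. We also prove that at small hopping the Mott to density wave transition splits into $\rho$ transitions, so that every pattern $(\rho+m,\rho-m)$ is a stable phase.

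## I. Introduction

Lattice bosons with on-site repulsion form a superfluid or a Mott insulator (MI) [1]. Nearest-neighbor repulsion adds charge density waves (CDW) and supersolids, and in one dimension it adds the Haldane insulator [2,3]. Like the MI, the HI is gapped and has uniform density, but it carries nonlocal string order. It is well documented at $\rho=1$ [2–4].

Higher integer fillings are less well understood. Lee, Lee and Yang [5] kept only the occupations $\rho$ and $\rho\pm1$, and adopted Schulz's theory of integer spin chains [6] as a phenomenological description containing an HI. This truncation is uncontrolled where the MI and CDW meet, because some of the discarded states are degenerate with those retained.

Batrouni, Rousseau, Scalettar and Grémaud [7,8] simulated the full model. They saw no HI at $\rho=2,3$ along $V/U=3/4$, and none in the $(U,V)$ plane at $\rho=3$. One of their main conclusions was that the HI is special to unit filling. Subsequent work refined other parts of their phase diagram [9], but we know of no demonstration of an HI at $\rho>1$ in the untruncated model. The closest positive result concerns a different Hamiltonian: the intermediate-$D$ phase of the spin-2 chain, proposed by Oshikawa and later found numerically [10].

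We obtain two results.

1. At every integer $\rho\ge2$ and small hopping, $\rho-1$ additional insulators lie between the MI and the $(2\rho,0)$ density wave. We locate their boundaries to fourth order.
2. At every sufficiently large integer $\rho$ there is an HI. We give its position, its width and the scaling of its gap.

The first result is a theorem. The second is a field-theoretic derivation, not a mathematical proof about the lattice Hamiltonian. Its inputs are the standard Luttinger liquid description of the rotor chain, the spin-wave series for that chain's energy, and three published numbers for $\phi^4$ theory. We report no simulations of our own.

Section II rewrites the model in terms of heights. Section III treats small hopping, Section IV treats large filling, and Section V concludes.

## II. The Model

The Hamiltonian, with no restriction on the occupations, is

$$H=-t\sum_j(a_j^\dagger a_{j+1}+{\rm h.c.})+\frac U2\sum_j n_j(n_j-1)+V\sum_j n_jn_{j+1}.\tag{1}$$

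Define
$$s_j=n_j-\rho,\qquad q_j=s_j+s_{j+1},\qquad \delta=U-2V,$$
and write the chemical potential as $\mu=(U+2V)\rho-U/2+\nu$. Up to a constant, the diagonal part of $H-\mu N$ is $\sum_j\Phi_j$, where

$$\Phi_j=\frac V2q_j^2-\frac\nu2q_j+\frac\delta4\left(s_j^2+s_{j+1}^2\right).\tag{2}$$

At $t=\delta=\nu=0$ there are $2\rho+1$ ground states, $s_j=(-1)^jm$ with $|m|\le\rho$. We call this configuration pattern $m$.

Following den Nijs and Rommelse [11], we place an integer height $h_j$ on the bond $(j,j+1)$, with $s_j=h_j-h_{j-1}$. A hop across bond $j$ changes $h_j$ by one, and

$$q_j=h_{j+1}-h_{j-1}.\tag{3}$$

The $V$ term in Eq. (2) therefore couples only heights whose indices have the same parity.

Since $e^{i\pi\sum_{k=i}^js_k}=\cos\pi h_{i-1}\cos\pi h_j$, the parity and string order parameters [2,3] are the long-distance limits of

$${\cal O}_p=\langle\cos\pi h_{i-1}\cos\pi h_j\rangle,\qquad {\cal O}_s=\langle s_i\cos\pi h_{i-1}\;s_j\cos\pi h_j\rangle.\tag{4}$$

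We use the criteria of Ref. [8]. A gapped phase without density order is an MI if ${\cal O}_p\ne0$ and ${\cal O}_s=0$. It is an HI if ${\cal O}_p=0$ and ${\cal O}_s\ne0$.

## III. Phase diagram at small hopping

Put $P=\rho(\rho+1)$ and

$$U=2V-\frac{4t^2}{V}+\eta\,\frac{t^4}{V^3},\qquad \eta_m=\frac{10}{3}\big[P-m(m+1)-6\big]\tag{5}$$

for $0\le m<\rho$. Set $\eta_{-1}=+\infty$ and $\eta_\rho=-\infty$.

**Theorem.** *Fix an integer $\rho\geq1$ and a bounded range of $\eta$. There is a constant $B$ such that the following holds for small $t/V$. If $0\le m\le\rho$,*
$$\eta_m+Bt^2/V^2<\eta<\eta_{m-1}-Bt^2/V^2,$$
*and $|\nu|\le V/4$, the stable zero-temperature phases of the infinite chain are those built on the patterns $\pm m$. They have mean density $\rho$, exponentially decaying connected correlations, and*
$$\langle n_j\rangle=\rho\pm(-1)^jm+O(t^2/V^2).$$

The intermediate phase $m$, with $1\le m\le\rho-1$, thus has width $\frac{20}{3}mt^4/V^3+O(t^6/V^5)$ in $U$. At $\rho=3$, lowering $U$ gives the sequence $(3,3)$, $(4,2)$, $(5,1)$, $(6,0)$.

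**Proof.** We first compute the energy of each pattern to fourth order, and then control the remainder in infinite volume.

*Perturbation series.* Let $n=\rho+m$, $\bar n=\rho-m$ and $X=P-m^2$. The two hops on a bond have squared matrix elements $t^2w_\pm$, with
$$w_+=(n+1)\bar n=X-m,\qquad w_-=n(\bar n+1)=X+m.$$
They cost $V+\delta(1\pm2m)$. Through second order in $t$, the energy per site is

$$\frac{\delta m^2}{2}-\frac{2Xt^2}{V}+\frac{t^2\delta}{V^2}(2X-4m^2)+O(t^2\delta^2).\tag{6}$$

At fourth order we may set $\delta=0$. Let $t^2A_f$ be the summed two-hop matrix element to a state $f$ of excitation energy $E_f>0$. On $L$ sites the fourth-order energy is
$$\frac{t^4}{V^3}\Big[(2XL)^2-\sum_fA_f^2\,\frac V{E_f}\Big].$$
Bonds three or more apart cancel. Three linked terms remain, which we give in units of $t^4/V^3$.

(i) Two hops on the same bond have $E_f=4V$. The second hop has squared matrix element $X\mp3m-2$. The contribution is
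$$4X^2-\tfrac14\sum_\pm(X\mp m)(X\mp3m-2)=\tfrac72X^2+X-\tfrac32m^2.$$

(ii) Hops on bonds $j$ and $j+2$ have $E_f=V$ if parallel and $E_f=3V$ if antiparallel. The contribution is
$$8X^2-4(w_+^2+w_-^2)-\tfrac83w_+w_-=-\tfrac83X^2-\tfrac{16}3m^2.$$

(iii) Hops on adjacent bonds have $E_f=2V$. For occupations $(n,\bar n,n)$, the middle site loses two bosons, gains two, or passes one along in either direction. Hence
$$\sum_fA_f^2=4(n+1)^2\bar n(\bar n-1)+4n^2(\bar n+1)(\bar n+2)+2n(n+1)(2\bar n+1)^2.$$
The contribution is $8X^2-\frac12\sum_fA_f^2=-3n^2+4n\bar n-n+2\bar n$. Averaging over $n\leftrightarrow\bar n$ gives $X-6m^2$.

The three terms add to $\frac56X^2+2X-\frac{77}6m^2$. With Eqs. (5) and (6), the energy per site through order $t^4$ is

$$e_m={\rm const}+\frac{t^4}{V^3}\Big[\frac56m^4+\Big(\frac\eta2+\frac{55}6-\frac{5P}3\Big)m^2\Big],$$

so that

$$e_{m+1}-e_m=\frac{(2m+1)t^4}{2V^3}(\eta-\eta_m).\tag{7}$$

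The $\eta_m$ decrease strictly. The minimum is therefore at $\pm m$ when $\eta_m<\eta<\eta_{m-1}$.

*Contour bound.* We use space-time contours as in Ref. [12]. Because the occupations are unbounded, we check the Peierls estimate directly.

Cut the world-line representation into time slabs of length $\tau$. A cell is one bond $j$ in one slab. Call it good if, throughout the slab, $q_i=0$ for $|i-j|\le2$ and no hop occurs on bonds with $|i-j|\le3$. A good cell carries a label $m$ and the weight $e^{-\tau\delta m^2/2}$. Adjacent good cells have equal labels.

A contour is a connected component $S$ of bad cells, together with its trajectory. Weights factorize over contours. Every bad cell is within distance three of a cell of the same contour that either contains a hop or has $q\neq0$ throughout the slab. There are thus at least $|S|/7$ cells of these two kinds.

Set $t_0=1/[(2\rho+1)\tau]$. Consider the Markov process that hops only inside $S$, with rates equal to the hopping amplitudes at $t=t_0$. By the arithmetic–geometric mean inequality, its total rate on bond $j$ satisfies
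$$\Gamma_j\le t_0(2\rho+1+q_j).$$
Nonnegativity of the occupations gives $|s_j|,|s_{j+1}|\le\rho+|q_j|$. If $|\nu|\le V/4$, $|\delta|+t_0\le V/8$ and $|\delta|\rho^2\le1/\tau$, it follows that
$$\Phi_j-\Gamma_j\ge \frac V4q_j^2-\frac2\tau .$$

A trajectory with $k$ hops has weight equal to its probability under this process, times
$$(t/t_0)^k\exp\Big[-\int_S(\Phi_j-\Gamma_j)\Big].$$
Let $t\le t_1=t_0e^{-V\tau/4}$. The total weight of contours with support $S$, a given exterior label and at least $k$ hops is then at most

$$(t/t_1)^k\,e^{-(V\tau/28-2)|S|}.\tag{8}$$

We fix $\tau$ large and then take $t$ small.

*Stable phases.* Pirogov–Sinai theory [13] applies to two-dimensional contour models with finitely many labels and a sufficiently large Peierls constant, which Eq. (8) provides. It assigns to each label an energy $f_m$, given by a convergent cluster expansion in truncated weights. These weights exceed the bare ones by at most $e^{O(|S|)}$, and truncation affects only contours that enclose a different label. The true energy density is $\min_mf_m$. The stable phases are the minimizing labels, and each gives an exponentially clustering state with dilute contours.

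The bound (8) also applies to contours attached to any other initial configuration with bounded occupations. Other densities therefore cannot lower the grand-canonical energy density.

A contour that encloses a different label changes six consecutive sites and later restores them. It therefore has at least six hops. Every contour has an even number of hops. By Eq. (8), clusters with six or more hops contribute $O(t^6)$, while the others reproduce the perturbation series above. Thus $f_m=e_m+O(t^6)$, and Eq. (7) selects the stated phases.

Each contour has at least two hops, which gives the estimate for $\langle n_j\rangle$. Finite contours conserve particle number, so the mean density is exactly $\rho$. ∎

The patterns with odd $m$ have half-integer mean height. The HI also has half-integer mean height, but no density order [11]. We now show that such a state appears at larger hopping.

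## IV. Phase diagram at large filling

### Two rotor chains

Put $R=\rho+\frac12$ and $J=2tR$, and take $R$ large at fixed $J/V$. The exact amplitude for a hop on bond $j$ is

$$\frac J2\sqrt{\Big(1+\frac{q_j}{2R}\Big)^2-\frac{d_j^2}{R^2}},\tag{9}$$

where $d_j$ is $(s_j-s_{j+1})/2$ averaged over the states before and after the hop. Let $e^{ip_j}$ raise $h_j$ by one. At $R=\infty$ and $\delta=0$,

$$H_0=\sum_j\Big[\frac V2(h_{j+1}-h_{j-1})^2-J\cos p_j\Big].\tag{10}$$

The even and odd heights decouple. Each set forms a quantum rotor chain with charging energy $V$ and Josephson coupling $J$.

Beyond its Kosterlitz–Thouless point, a rotor chain is a Luttinger liquid with velocity $v$ and a parameter $K$ that grows continuously from 2 to $\infty$ [14]. Measure length in units of two lattice spacings and rescale time by $v$. The action of chain $\sigma\in\{{\rm e},{\rm o}\}$ is
$$\int d^2x\Big[\frac{\pi}{2K}(\nabla h_\sigma)^2-y\cos2\pi h_\sigma\Big],$$
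where $y>0$ is the phase-slip fugacity. We work in the range $2<K<4$.

Introduce the mean height $h=(h_{\rm e}+h_{\rm o})/2$ and the field $m=h_{\rm e}-h_{\rm o}$. The latter is the staggered density, since $s_j\simeq d_j\simeq(-1)^jm$. With
$$2\pi h=\beta\chi,\qquad \pi m=\beta\phi,\qquad \beta^2=2\pi K,$$
the total action is

$$S_0=\int d^2x\Big[\tfrac12(\nabla\chi)^2+\tfrac12(\nabla\phi)^2-2y\cos\beta\chi\cos\beta\phi\Big].\tag{11}$$

Each cosine has dimension $K/2<2$, while their product has dimension $K>2$ and is irrelevant. Two-field descriptions with a charge cosine are familiar from Refs. [3,6]. Here the two fields come from an exact decoupling, and $\phi$ is not an angle.

### Corrections in $1/R$

Let $e(J)$ be the ground-state energy per rotor, and let $c=-e'(J)=\langle\cos p\rangle$. By Eq. (9), a slowly varying $m$ replaces $J$ by $J\sqrt{1-m^2/R^2}$. Expanding $e$ gives the potential per site

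$$W(m)=\frac12\Big(\delta+\frac{Jc}{R^2}\Big)m^2+\frac{J(c-Jc')}{8R^4}\,m^4+\dots\tag{12}$$

As a check, the small-$J$ series $e=-J^2/2V+5J^4/96V^3$ reproduces the shift $-4t^2/V$ and the coefficient $\frac56t^4/V^3$ of Section III.

We tune $\delta$ so that the quadratic coefficient is also of order $R^{-4}$, up to a logarithm. The potential then acts at the length $\xi\sim R^2$.

The other perturbations are restricted as follows.

- By Eq. (9) and $\delta=O(R^{-2})$, each undifferentiated power of $m$ costs a factor $1/R$.
- Translation by one site sends $m\to-m$, and site inversion sends $h(x)\to-h(-x)$. The latter excludes $\sin\beta\chi\cos\beta\phi$.
- Time reversal excludes single time derivatives, and $\partial_xh$ integrates to zero at fixed filling.
- Equation (9) is invariant under $h_j\to-h_j$ together with $R\to-R$. Operators that are odd in the heights therefore have coefficients odd in $1/R$.

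An operator of dimension $D$ has strength at the scale $\xi$ equal to its coefficient times $\xi^{2-D}$. Table I lists the leading operators. All except $m^2$ and $m^4$ vanish at this scale as $R\to\infty$.

| Operator | Coefficient | $D$ | Strength at $\xi$ |
|---|---|---|---|
| $m^2$ (tuned), $m^4$ | $R^{-4}$ | $0$ | $1$ |
| $m^6$ | $R^{-6}$ | $0$ | $R^{-2}$ |
| $m^2\partial_xh$ | $R^{-3}$ | $1$ | $R^{-1}$ |
| corrections to the gradient terms | $R^{-2}$ | $2$ | $R^{-2}$ |
| cubic gradient terms | $R^{-1}$ | $3$ | $R^{-3}$ |
| $\cos\beta\chi\cos\beta\phi$ | $y$ | $K$ | $R^{4-2K}$ |

*Table I. Power counting, up to logarithms of $R$.*

The staggered density is therefore described by continuum $\phi^4$ theory,

$$S_\phi=\int d^2x\Big[\tfrac12(\nabla\phi)^2+\tfrac12M^2\phi^2+\lambda\,{:}\phi^4{:}\Big],\qquad \lambda=\frac{K^2J(c-Jc')}{\pi^2vR^4},\tag{13}$$

with normal ordering at mass $M$. Its only dimensionless parameter is $g=\lambda/M^2$.

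The free variance is $C_0=-(4\pi)^{-1}\ln M^2+{\rm const}$. Equation (12) gives the bare squared mass,
$$M^2-12\lambda C_0=\frac{4K}{\pi v}\Big(\delta+\frac{Jc}{R^2}\Big)+O(R^{-4}).$$
Solving for $U$,

$$U=2V-\frac{Jc}{R^2}+\frac{KJ(c-Jc')}{4\pi R^4}\Big[\frac1g-\frac3\pi\ln(gR^4)+b+o(1)\Big].\tag{14}$$

The constant $b$ depends on $J/V$ but not on $g$ or $R$.

We need $\lambda>0$, which follows from the spin-wave series in $z=\sqrt{V/J}/\pi$. The harmonic variance is $\langle p^2\rangle=2z$. Summing tadpoles gives $\ln c=-z/\sqrt c$, that is, $c=1-z-z^3/24+\dots$

The only other diagram through this order joins two quartic vertices by four lines. It adds $-IJz^3/3\pi$ to $e$. Here $I$ is the space-time sum of the fourth power of the normalized $pp$ correlator, with time in units of $1/\sqrt{JV}$. The corresponding sum of squares is $\pi/4$, so $0<I\le\pi/4$. Therefore

$$c-Jc'=1-\tfrac32z-\gamma z^3+O(z^4),\qquad \tfrac5{48}<\gamma\le\tfrac5{24}.\tag{15}$$

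We will use the window $3.6<K<4$. Since $K\simeq\sqrt c/z$, this corresponds to $z<0.25$ and $1.7\lesssim J/V\lesssim2.1$. The first two terms of Eq. (15) then sum to more than $0.62$, and the next is below $0.004$.

### The sign of the pinning term

Suppose that $\phi$ is in its symmetric, massive phase, so that there is no density order. Define
$$Z(\alpha)=\langle{:}\cos\alpha\phi{:}\rangle .$$
Integrating out $\phi$ to first order in $y$ gives

$$S_\chi=\int d^2x\Big[\tfrac12(\nabla\chi)^2-2y\,e^{-\beta^2C_0/2}\,Z(\beta)\cos\beta\chi\Big].\tag{16}$$

Higher orders are suppressed by powers of $R^{4-2K}$, and the higher harmonics that they generate are irrelevant. The cosine in Eq. (16) is relevant because $K<4$. It pins $h$ at integers if $Z(\beta)>0$ and at half-integers if $Z(\beta)<0$.

Any Gaussian approximation gives $Z>0$. We must show that the interacting $Z$ changes sign at some $\beta^2<8\pi$ while $\phi$ is still disordered. Set $M=1$, let $M_{\rm ph}$ be the physical mass, and put $\kappa=\langle{:}\phi^2{:}\rangle$.

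**Proposition.** *In the symmetric massive phase, the zeros of $Z$ are real and simple. The smallest positive zero $\beta_1$, taken to be $\infty$ if there is none, satisfies*

$$\frac1{\beta_1^2}\ge\frac{1+12g\kappa-M_{\rm ph}^2}{24g}.\tag{17}$$

**Proof.** We use standard properties of $\phi^4_2$ [15,16]. The field is a limit of positive sums of ferromagnetic Ising spins, also when the mass depends on position. The field equation holds in correlation functions at separated points. Fully Wick-ordered correlators are continuous at coincident points. The general method of extracting inequalities from Lee–Yang zeros is due to Newman [17].

*The bound.* The Lee–Yang theorem states that a ferromagnetic Ising partition function does not vanish when all fields have positive real part. It implies that the entire function $Z$ has only real zeros.

Adding a field $\zeta$ with ${\rm Re}\,\zeta>0$ to one spin $\sigma$ multiplies the partition function by $\cosh\zeta+\langle\sigma\rangle\sinh\zeta$. This factor cannot vanish, so ${\rm Re}\langle\sigma\rangle\ge0$. Apply this with the field $-i\alpha$ at the origin and let the other fields tend to zero. For $x\neq0$, the function
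$$\psi(\alpha)=\frac{\langle\phi(x)\,{:}\sin\alpha\phi(0){:}\rangle}{Z(\alpha)}$$
then has ${\rm Im}\,\psi\ge0$ when ${\rm Im}\,\alpha>0$. It is odd, meromorphic and real on the real axis. Its Herglotz representation is therefore

$$\psi(\alpha)=r_0\alpha+\sum_{k\ge1}\frac{r_k\,\alpha}{\beta_k^2-\alpha^2},\qquad r_k\ge0,\tag{18}$$

where the $\beta_k$ are the positive zeros of $Z$. Writing $\psi=\psi_1\alpha+\psi_3\alpha^3+\dots$, we obtain $\psi_3\le\psi_1/\beta_1^2$.

Direct expansion gives
$$\psi_1=G(x)\equiv\langle\phi(x)\phi(0)\rangle,\qquad 6\psi_3=3\kappa G-\langle\phi(x)\,{:}\phi^3(0){:}\rangle.$$
The field equation reads $4g\langle\phi(x)\,{:}\phi^3(0){:}\rangle=(\nabla^2-1)G$. Hence
$$(-\nabla^2+1+12g\kappa)\,G\le\frac{24g}{\beta_1^2}\,G.$$
By the Källén–Lehmann representation, $\nabla^2G/G\to M_{\rm ph}^2$ as $|x|\to\infty$. This proves Eq. (17).

*Simplicity.* We adapt an argument known from the de Bruijn–Newman problem [18]. Suppose that $\alpha_0$ is a zero of order $k\ge2$. Let $C(x)$ be the free propagator, and set
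$$Z_l(x,\alpha)=\langle{:}\phi(x)^le^{i\alpha\phi(0)}{:}\rangle.$$
Wick's theorem gives $Z_1+i\alpha CZ=i\psi Z$. The poles of $\psi$ are simple, so $Z_1$ vanishes at $\alpha_0$ to order at least $k-1$.

Now change the squared mass near $x$ by $\epsilon$. The zeros remain real for both signs of $\epsilon$. Their Puiseux series therefore contain no fractional powers, and each of the $k$ zeros moves by $O(\epsilon)$. It follows that the first variation of $Z$ vanishes at $\alpha_0$ to order at least $k-1$. This variation is proportional to
$$Z_2+2i\alpha CZ_1-(\alpha^2C^2+\kappa)Z .$$
So $Z_2$ vanishes to order at least $k-1$ for every $x\ne0$. But $Z_2\to-Z''$ as $x\to0$, and $Z''$ vanishes to order exactly $k-2$. This is a contradiction. ∎

To apply Eq. (17) we need a lower bound on $\kappa$. Let $M^2\Lambda(g)$ be the vacuum energy density, with $\Lambda(0)=0$. Differentiate it with respect to $M^2$ at fixed $\lambda$, using $\partial_{M^2}{:}\phi^4{:}=(3/2\pi M^2)\,{:}\phi^2{:}$. The result is

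$$\Lambda-g\Lambda'=\Big(\frac12+\frac{3g}{2\pi}\Big)\kappa.\tag{19}$$

Elias-Miró, Rychkov and Vitale [19] studied Eq. (13) by Hamiltonian truncation. They find that the symmetric phase extends to $g_c=2.76(3)$, and their Table I gives
$$\Lambda(1)=-0.03941(2),\qquad\Lambda(2)=-0.1581(1),\qquad M_{\rm ph}(2)=0.345(2).$$

The Hamiltonian is linear in $g$, so $\Lambda$ is concave and $\Lambda'(2)\le\Lambda(2)-\Lambda(1)$. Thus
$$\Lambda(2)-2\Lambda'(2)\ge2\Lambda(1)-\Lambda(2)>0.079.$$
Equation (19) gives $\kappa>0.054$ at $g=2$. Equation (17) then gives

$$\beta_1^2(g=2)<\frac{48}{2.17}<22.2<2\pi\times3.6.\tag{20}$$

The margin is much larger than the quoted errors. With the other two numbers unchanged, any $\Lambda(2)<-0.142$ would still give $\beta_1^2<8\pi$.

### The Haldane insulator

Fix $J/V$ with $3.6<K<4$, so that $\beta>\beta_1(g=2)$. In the massive phase $Z$ varies continuously with $g$, and $Z\to1$ as $g\to0$. There is therefore a largest $g_0<2$ at which $\beta_1=\beta$.

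For $g$ in some interval $(g_0,g_1)$ with $g_1\le2$, exactly one zero lies in $(0,\beta]$. It is simple and lies just below $\beta$. Hence

$$Z(\beta)<0<Z(\beta/2).\tag{21}$$

For any such $g$ and all sufficiently large $R$, the state has the following properties.

*No density order.* Since $g<g_c$, the field $\phi$ is massive and $\langle m\rangle=0$.

*A gap.* Equation (16) pins $h$ at a half-integer. Its amplitude scales as $M^{K/2}\sim R^{-K}$. The sine-Gordon soliton carries unit charge, so the charge gap is

$$\Delta_c\sim V\,\big(|Z(\beta)|\,R^{-K}\big)^{2/(4-K)}.\tag{22}$$

The neutral gap has the same scaling.

*String order without parity order.* The leading continuum form of $\cos\pi h_j$ is proportional to $\cos[\pi h+(-1)^j\pi m/2]$. Using the unbroken symmetry $m\to-m$ in Eq. (4),

$${\cal O}_p\propto\langle\cos\pi h\rangle^2\Big\langle\cos\frac{\pi m}2\Big\rangle^2,\qquad |{\cal O}_s|\propto\langle\sin\pi h\rangle^2\Big\langle m\sin\frac{\pi m}2\Big\rangle^2.\tag{23}$$

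At half-integer pinning, $\langle\cos\pi h\rangle=0$ by inversion symmetry, while $\langle\sin\pi h\rangle\ne0$. The last average in Eq. (23) is proportional to
$$-\partial_\alpha\big[e^{-\alpha^2C_0/2}Z(\alpha)\big]=e^{-\alpha^2C_0/2}\,(\alpha C_0Z-Z')$$
at $\alpha=\beta/2$. It is nonzero for large $R$, because $C_0\simeq\pi^{-1}\ln R$ and $Z(\beta/2)>0$. Thus ${\cal O}_p=0$ and ${\cal O}_s\ne0$.

These are the defining properties of the HI. By Eq. (14), the interval $(g_0,g_1)$ corresponds to a strip

$$0.87\lesssim\frac{t(\rho+\frac12)}{V}\lesssim1.04,\qquad U\simeq2V-\frac{2tc}{\rho+\frac12},\qquad \Delta U\propto\frac V{\rho^4},\tag{24}$$

with $c\simeq0.77$. The parity of $\rho$ plays no role. At larger $U$, where $g$ is small, $Z(\beta)>0$ and Eq. (23) gives the MI. The two insulators are separated by a Gaussian transition at $Z(\beta)=0$, as at unit filling [3].

The window $3.6<K<4$ is only what concavity guarantees, and the gap there is extremely small. The tabulated values of $\Lambda/g^2$ at $g=1$ and $g=2$ nearly coincide. Taking $\Lambda\propto g^2$ near $g=2$ would extend the window to $K\simeq2.2$, where Eq. (22) is far larger. This extension is an estimate, and our conclusion does not use it.

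These results suggest why the phase was not seen in Ref. [8]. The cut $V/U=3/4$ misses the strip at large filling. Near the strip, chains longer than $\xi$ but shorter than $v/\Delta_c$ behave as a single Luttinger liquid with parameter $K/2<2$. A thin region with this property was reported there between the MI and the CDW at $\rho=3$.

Equation (24) can also be tried at $\rho=1$, outside its controlled range. For $V=1.5t$ it gives $U\simeq2.0t$, inside the HI interval $1.6<U/t<2.8$ measured in Ref. [8].

## V. Conclusions

The boundary between the MI and the CDW has a fine structure at integer fillings above one. At small hopping we proved that it contains $\rho-1$ intermediate density waves. At large filling and $t\rho\sim V$, an expansion about two decoupled rotor chains yields a gapped phase with uniform density, string order and no parity order. The HI is therefore not special to $\rho=1$.

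The mechanism does not require a truncation to spin one. Non-Gaussian fluctuations of the staggered density reverse the sign of the pinning term before they order.

We have not determined the smallest filling above one at which the HI appears, so $\rho=2$ and $\rho=3$ remain open. The natural place to look is where the $(\rho+1,\rho-1)$ density wave melts.

## References

1. M. P. A. Fisher, P. B. Weichman, G. Grinstein and D. S. Fisher, Phys. Rev. B **40**, 546 (1989).
2. E. G. Dalla Torre, E. Berg and E. Altman, Phys. Rev. Lett. **97**, 260401 (2006).
3. E. Berg, E. G. Dalla Torre, T. Giamarchi and E. Altman, Phys. Rev. B **77**, 245119 (2008).
4. D. Rossini and R. Fazio, New J. Phys. **14**, 065012 (2012); S. Ejima, F. Lange and H. Fehske, arXiv:1407.2852.
5. Y.-W. Lee, Y.-L. Lee and M.-F. Yang, arXiv:cond-mat/0703015.
6. H. J. Schulz, Phys. Rev. B **34**, 6372 (1986).
7. G. G. Batrouni, R. T. Scalettar, V. G. Rousseau and B. Grémaud, arXiv:1304.2120.
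8. G. G. Batrouni, V. G. Rousseau, R. T. Scalettar and B. Grémaud, arXiv:1405.5382.
9. K. Kottmann, A. Haller, A. Acín, G. E. Astrakharchik and M. Lewenstein, arXiv:2106.05893.
10. M. Oshikawa, J. Phys.: Condens. Matter **4**, 7469 (1992); T. Tonegawa *et al.*, arXiv:1011.6568.
11. M. den Nijs and K. Rommelse, Phys. Rev. B **40**, 4709 (1989).
12. C. Borgs, R. Kotecký and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996); N. Datta, R. Fernández and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).
13. M. Zahradník, Commun. Math. Phys. **93**, 559 (1984); C. Borgs and J. Z. Imbrie, Commun. Math. Phys. **123**, 305 (1989).
14. R. M. Bradley and S. Doniach, Phys. Rev. B **30**, 1138 (1984); T. Giamarchi, *Quantum Physics in One Dimension* (Oxford, 2004).
15. B. Simon and R. B. Griffiths, Commun. Math. Phys. **33**, 145 (1973).
16. J. Glimm and A. Jaffe, *Quantum Physics: A Functional Integral Point of View*, 2nd ed. (Springer, 1987).
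17. C. M. Newman, Commun. Math. Phys. **41**, 1 (1975).
18. G. Csordas, W. Smith and R. S. Varga, Constr. Approx. **10**, 107 (1994).
19. J. Elias-Miró, S. Rychkov and L. G. Vitale, arXiv:1706.06121.
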